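\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ls}{\lesssim}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{First-order convergence of the kinematically coupled $\beta$-scheme\\
for fluid-structure interaction in the whole range of $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the kinematically coupled $\beta$-scheme for a viscous incompressible
fluid bounded by a thin elastic wall, with linear coupling and with the discrete
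traction defined variationally. First-order accuracy in time was known for
$\beta=1$, and order $1/2$ was expected for $\beta<1$. We prove that the fully
discrete scheme has first order in time and optimal order in space for every
$\beta\in[-1,1]$. This includes the original scheme $\beta=0$. There is no
condition on the time step, and no logarithm is lost at a clamped end. If the
stationary Stokes problem has $H^{3/2}$ regularity, first order in the energy
norm holds even for tractions that are only square integrable in space. In a
periodic channel we also obtain the optimal $L^2$ error for all polynomial
degrees. The range of $\beta$ is exact, since the scheme has exponentially
growing modes when $|\beta|>1$.
\end{abstract}

\section{Introduction}

Partitioned methods for fluid-structure interaction (FSI) advance the fluid and
the structure with separate solvers. They are called loosely coupled if each
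solver is used once per time step. When the two densities are comparable, as in
blood flow, the simplest of these methods are destabilized by the added mass
effect \cite{CGN}. The kinematically coupled scheme \cite{GGCC} avoids this
instability for thin walls by moving the wall inertia into the fluid
sub-problem. Its extension, the $\beta$-scheme \cite{BCGTQ}, loads the wall with
a fraction $\beta$ of the fluid force from the preceding step.

Let $\tau$ be the time step, $h$ the mesh size and $k$ the polynomial degree.
For the original scheme, $\beta=0$, the known bound on the splitting error is
$O(\sqrt\tau)$ \cite{Fer,MC}. Fern\'andez \cite{Fer} reached first order by
adding an incremental displacement correction. Buka\v c and Muha \cite{BM}
derived an $O(\tau+h^k)$ energy estimate for the $\beta$-scheme with $\beta=1$.
They argued that for $0\le\beta<1$ an additional splitting term lowers the order
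to $1/2$. Li, Sun, Xie and Yu \cite{LSXY} added stabilization terms to the
scheme with $\beta=1$. Using a non-stationary Ritz projection (see also
\cite{BLT}), they proved an $O(\tau+h^{k+1})$ estimate in $L^2$ for smooth
periodic domains, $k\ge2$, and small $\tau$ and $h$. All these first-order
results rely on an extrapolation, which makes the defect in the kinematic
condition $O(\tau^2)$. For $\beta\ne1$ this defect is only $O(\tau)$.

A defect of size $O(\tau)$ also arises in Robin--Robin methods for thick
structures. Burman, Durst, Fern\'andez and Guzm\'an \cite{BDFG2}, and the same
authors with Ruz \cite{BDFGR}, lifted it into the bulk and obtained first order
up to a logarithm. First-order estimates for schemes of this family were given
recently in \cite{GR,HWYZ}. For the plain Robin condition, the analysis in
\cite[Section 2.3]{GR} asks for traction increments in $H^{1/2}_{00}$.

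The aim of this paper is to determine the accuracy of the $\beta$-scheme for
every $\beta$. Our main result is Theorem~\ref{main}. It gives the error
$O(\tau+h^k)$ in the energy and dissipation norms, uniformly for $|\beta|\le1$.
The traction is not required to vanish at the clamped ends. Under a regularity
hypothesis on the stationary Stokes problem, first order in the energy norm
persists for tractions that are only in $L^2$ on the wall. This case matters
because the stress is in general singular where the wall meets the inlet.
Theorem~\ref{L2} gives the error $O(\tau+h^{k+1})$ in $L^2$ in a periodic
channel, without stabilization and for all $k\ge1$ and $|\beta|\le1$. We also
show that the range of $\beta$ cannot be enlarged, and that for $\beta\neq1$ the
order in time cannot be raised.

We owe the idea of lifting the defect to \cite{BDFG2,BDFGR,GR}. The new
ingredient is the corrector of Lemma~\ref{corr}. We smooth the traction with a
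resolvent of the discrete Dirichlet-to-Neumann operator and lift the result into
the fluid. The viscous force of this lifting is then balanced by a static
displacement of the wall. The residuals that remain contain no $H^1(\Om)$ norm
of the lifting.

Section 2 describes the model and Section 3 the scheme. Stability is discussed
in Section 4, and the main theorem is proved in Section 5. Section 6 contains
the $L^2$ estimate and the sharpness results, and Section 7 the conclusions.

\section{Description of the problem}

Let $\Om$ be a bounded Lipschitz polytope in $\mathbb R^d$, $d=2,3$, or the
periodic channel $\mathbb T^{d-1}\times(0,R)$. Its boundary is divided into the
wall $\G$ and the inlet and outlet $\Sigma$. The wall is a nonempty union of
faces and is a Lipschitz subset of $\partial\Om$. We allow $\Sigma=\emptyset$.
Put $\sigma(u,p)=-pI+2\mu D(u)$, where $D(u)$ is the symmetric gradient, and let
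$m=\rho_s\epsilon>0$ be the mass of the wall per unit area. The fluid velocity
$u$, the pressure $p$ and the wall displacement $\eta$ satisfy
\begin{align*}
&\rho_f\partial_tu=\nabla\cdot\sigma(u,p),\qquad \nabla\cdot u=0
 &&\text{in }\Om\times(0,T),\\
&\sigma(u,p)\nu=-p_{in/out}\,\nu &&\text{on }\Sigma\times(0,T),\\
&m\,\partial_{tt}\eta+\mathcal L_s\eta=-\sigma(u,p)\nu,\qquad u=\partial_t\eta
 &&\text{on }\G\times(0,T),
\end{align*}
with initial values $u^0,\eta^0$. Here $\nu$ is the outer normal. The wall is
clamped along $\partial\G$ if $\partial\G\neq\emptyset$. We write
$v=\partial_t\eta=u|_\G$ for the wall velocity and $\lambda=\sigma(u,p)\nu|_\G$
for the traction.

\subsection{Weak formulation of the monolithic problem}

The inner product and norm of $L^2(\Om)$ are denoted by $(\cdot,\cdot)$ and
$\|\cdot\|$, and those of $L^2(\G)$ by $(\cdot,\cdot)_\G$ and $\|\cdot\|_\G$.
The space $H^{1/2}(\G)$ is the space of traces of $H^1(\Om)$, with the quotient
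norm $\|\cdot\|_{1/2}$. Let $V^s=H^1_0(\G)^d$. As in \cite{BM}, the form $a_s$
of $\mathcal L_s$ is symmetric, and $\|\xi\|_S=a_s(\xi,\xi)^{1/2}$ is equivalent
to the $H^1(\G)$ norm on $V^s$. Set
\[
a_f(u,\varphi)=2\mu(D(u),D(\varphi)),\qquad b(q,\varphi)=(q,\nabla\cdot\varphi),
\qquad F(\varphi)=-\int_\Sigma p_{in/out}\,\varphi\cdot\nu .
\]
If $\lambda\in L^2(\G)^d$, then for all $\varphi\in H^1(\Om)^d$ and $\xi\in V^s$
\begin{align}
\rho_f(\partial_tu,\varphi)+a_f(u,\varphi)-b(p,\varphi)
 &=(\lambda,\varphi)_\G+F(\varphi),\label{wf}\\
m(\partial_tv,\xi)_\G+a_s(\eta,\xi)+(\lambda,\xi)_\G&=0.\label{ws}
\end{align}

The notation $A\ls B$ means $A\le CB$, where $C$ may depend on $T$, the
geometry, the material parameters and the mesh constants, but not on $h$,
$\tau$, $\beta\in[-1,1]$ or the solution. A rigid motion that vanishes on $\G$
is zero, so Korn's inequality takes the form
\begin{equation}\label{korn}
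\|\varphi\|_{H^1(\Om)}^2\ls a_f(\varphi,\varphi)+\|\varphi\|_\G^2 .
\end{equation}

\section{The numerical scheme}

We use shape-regular, quasi-uniform simplicial meshes that resolve $\G$. Let
$V_h^f$ be the Lagrange space of degree $k\ge1$, possibly enriched with element
bubbles. Let $V_h^s$ consist of those traces of $V_h^f$ on $\G$ that lie in
$V^s$, and let $V_h=\{\varphi\in V_h^f:\varphi|_\G\in V_h^s\}$. The pressure
space $Q_h$ contains the constants, and its $L^2$ projection $\pi_h$ satisfies
$\|q-\pi_hq\|\ls h^s\|q\|_{H^s(\Om)}$ for $0\le s\le k$. We assume that
\begin{equation}\label{infsup}
\|q\|\ls\sup_{\varphi\in V_h,\ \varphi|_\G=0}
\frac{b(q,\varphi)}{\|\varphi\|_{H^1(\Om)}}
\qquad\text{for all }q\in Q_h\ \text{(of mean zero if $\Sigma=\emptyset$)}.
\end{equation}
The Taylor--Hood and MINI elements are the standard examples. We put
\[
X_h=\{\varphi\in V_h: b(q,\varphi)=0\ \ \forall q\in Q_h\},\qquad
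X_h^0=\{\varphi\in X_h:\varphi|_\G=0\},
\]
and define $L_h:V_h^s\to V_h^s$ by $(L_h\xi,\psi)_\G=a_s(\xi,\psi)$.

Let $t^n=n\tau$, $T=N\tau$ and $d_t\varphi^n=(\varphi^n-\varphi^{n-1})/\tau$. We
always write $v_h^n=u_h^n|_\G$. Starting from
$(u_h^0,\eta_h^0,\lambda_h^0)\in X_h\times V_h^s\times V_h^s$, the scheme
performs the following steps for $n=1,\dots,N$.
\begin{itemize}
\item \textbf{Step 1: The structure sub-problem.} Find $\eta_h^n\in V_h^s$ such
that, with $\tilde v_h^n=d_t\eta_h^n$,
\begin{equation}\label{s1}
m\,\frac{\tilde v_h^n-v_h^{n-1}}\tau+L_h\eta_h^n=-\beta\lambda_h^{n-1}.
\end{equation}
\item \textbf{Step 2: The fluid sub-problem.} Find
$(u_h^n,p_h^n)\in X_h\times Q_h$ such that for all $\varphi\in V_h$
\begin{equation}\label{s2}
\rho_f(d_tu_h^n,\varphi)+a_f(u_h^n,\varphi)-b(p_h^n,\varphi)
+\frac m\tau(v_h^n-\tilde v_h^n,\varphi)_\G
=\beta(\lambda_h^{n-1},\varphi)_\G+F^n(\varphi),
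\end{equation}
and set
\begin{equation}\label{s3}
\lambda_h^n=\beta\lambda_h^{n-1}-\frac m\tau(v_h^n-\tilde v_h^n).
\end{equation}
\end{itemize}

\begin{remark}\label{traction}
In \cite{BM} the discrete traction is written as $\sigma(u_h^n,p_h^n)\nu$, and
the stability and error proofs use the Robin identity \eqref{s3} for it. That
identity fails in general for the elementwise stress of a finite element
function; compare \cite[Section 2]{LSXY}. We take \eqref{s3} as the definition.
Then $\lambda_h^n$ is the variational residual of the fluid equation, as in
\cite{FMV,BDFG1}. For $\beta=0$ the traction is never used, and there is no
difference between the two readings.
\end{remark}

\subsection{Comparison with the monolithic scheme}

Eliminating $\tilde v_h^n$ from \eqref{s1}--\eqref{s3} shows that
$(u_h^n,\eta_h^n,\lambda_h^n)$ solves the system
\begin{align}
\rho_f(d_tu^n,\varphi)+a_f(u^n,\varphi)-(\lambda^n,\varphi)_\G&=f^n(\varphi)
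 \qquad\forall\varphi\in X_h,\label{p1}\\
m\,d_tv^n+L_h\eta^n+\lambda^n&=j^n,\label{p2}\\
d_t\eta^n-v^n-\frac\tau m(\lambda^n-\beta\lambda^{n-1})&=r^n+\frac\tau m\,g^n,
 \label{p3}
\end{align}
with $f^n=F^n$ and $j^n=r^n=g^n=0$. The general right-hand sides are needed in
the error analysis. The only difference from the monolithic backward Euler
method is the term
\begin{equation}\label{kappa}
\frac\tau m(\lambda^n-\beta\lambda^{n-1})
=\kappa\tau\lambda^n+\frac{\beta\tau^2}m\,d_t\lambda^n,
\qquad \kappa:=\frac{1-\beta}m .
\end{equation}

\section{Stability analysis}

We use the norm $\|\varphi\|_{\ell^2(X)}^2=\tau\sum_{n=1}^N\|\varphi^n\|_X^2$.
The space $X_h'$ carries the norm dual to that of $H^1(\Om)$. For a triple
$Z=(u,\eta,\lambda)$ let
\[
\en Z^2=\rho_f\|u\|^2+m\|u\|_\G^2+\|\eta\|_S^2+\frac{\tau^2}m\|\lambda\|_\G^2 .
\]
The next result extends the energy argument of \cite{BM} to $|\beta|\le1$ and to
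general right-hand sides.

\begin{theorem}\label{stab}
Let $|\beta|\le1$, and let $Z^n=(u^n,\eta^n,\lambda^n)\in X_h\times V_h^s\times
V_h^s$, with $v^n=u^n|_\G$, solve \eqref{p1}--\eqref{p3}. Then
\[
\max_n\en{Z^n}+\|u\|_{\ell^2(H^1)}\ls\en{Z^0}+\|f\|_{\ell^2(X_h')}
+\|j\|_{\ell^2(L^2(\G))}+\|g\|_{\ell^2(L^2(\G))}+\|r\|_{\ell^2(S)} .
\]
\end{theorem}

\begin{proof}
Put $y^n=\frac\tau m(\lambda^n-\beta\lambda^{n-1}+g^n)$ and
$w^n=v^n+y^n=d_t\eta^n-r^n$. We test \eqref{p1} with $2\tau u^n$ and \eqref{p2}
with $2\tau w^n$, add the results, and use
\begin{align*}
2(v^n-v^{n-1},w^n)_\G&=\|v^n\|_\G^2-\|v^{n-1}\|_\G^2
 +\|w^n-v^{n-1}\|_\G^2-\|y^n\|_\G^2,\\
2\tau(\lambda^n,y^n)_\G-m\|y^n\|_\G^2
 &=\frac{\tau^2}m\big(\|\lambda^n\|_\G^2-\|\beta\lambda^{n-1}-g^n\|_\G^2\big).
\end{align*}
This gives
\begin{multline*}
\en{Z^n}^2-\en{Z^{n-1}}^2+\rho_f\|u^n-u^{n-1}\|^2+m\|w^n-v^{n-1}\|_\G^2
+\|\eta^n-\eta^{n-1}\|_S^2+2\tau a_f(u^n,u^n)\\
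=\frac{\tau^2}m\big(\|\beta\lambda^{n-1}-g^n\|_\G^2-\|\lambda^{n-1}\|_\G^2\big)
+2\tau f^n(u^n)+2\tau(j^n,w^n)_\G+2\tau a_s(\eta^n,r^n).
\end{multline*}
Let $\mathcal M=\max_n\en{Z^n}$. By $|\beta|\le1$ and \eqref{korn}, the four
terms on the right are bounded, in order, by
\begin{gather*}
C\tau\|g^n\|_\G\mathcal M+C\tau^2\|g^n\|_\G^2,\qquad
\tau a_f(u^n,u^n)+C\tau\|f^n\|_{X_h'}^2+C\tau\|f^n\|_{X_h'}\mathcal M,\\
m\|w^n-v^{n-1}\|_\G^2+C\tau^2\|j^n\|_\G^2+C\tau\|j^n\|_\G\mathcal M,\qquad
2\tau\|r^n\|_S\mathcal M .
\end{gather*}
Let $\mathcal D$ be the right-hand side of the asserted estimate. Summation over
$n$ yields $\mathcal M^2+\tau\sum_na_f(u^n,u^n)\ls\mathcal D^2+\mathcal
D\mathcal M$. Young's inequality and \eqref{korn} complete the proof.
\end{proof}

The condition on $\beta$ cannot be relaxed.

\begin{proposition}\label{unst}
Let $|\beta|>1$, $1<\theta<|\beta|$ and $\tau>0$. For all sufficiently small
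$h$, the scheme with $F=0$ has a solution $z^n(u,\eta,\lambda)$ with $z$ real,
$|z|>\theta$ and $(u,\eta)\ne0$.
\end{proposition}

\begin{proof}
For real $z$ with $|z|>1$ put $s=(1-1/z)/\tau>0$ and $c=\frac\tau m(1-\beta/z)$.
For $\lambda\in V_h^s$ let $T_s\lambda=u|_\G$, where $u\in X_h$ solves
$\rho_fs(u,\varphi)+a_f(u,\varphi)=(\lambda,\varphi)_\G$ for all
$\varphi\in X_h$. The operator $T_s$ is symmetric and nonnegative. For the
sequence $z^n(u,\eta,\lambda)$, equations \eqref{p1}--\eqref{p3} read
\[
v=T_s\lambda,\qquad msv+L_h\eta+\lambda=0,\qquad s\eta=v+c\lambda .
\]
They reduce to $B(z)\lambda=0$, where
\[
B(z)=cI+T_s+(s-cms^2)(ms^2+L_h)^{-1}
\]
is symmetric and continuous in $z$. At $z=\beta$ we have $c=0$, so $B(\beta)$ is
positive definite. At $z_0=\theta\operatorname{sign}\beta$ we have $c<0$.

Since $\dim V_h^s\to\infty$, there are $\lambda_h\in V_h^s$ with
$\|\lambda_h\|_\G=1$ that tend weakly to zero in $L^2(\G)^d$. By compactness
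they tend to zero in the dual of $H^{1/2}(\G)^d$. The quadratic forms of $T_s$
and $(ms^2+L_h)^{-1}$ are bounded by the square of this dual norm, uniformly in
$h$. Hence $(B(z_0)\lambda_h,\lambda_h)_\G\to c<0$. For small $h$, the least
eigenvalue of $B(z)$ therefore vanishes at some $z$ strictly between $z_0$ and
$\beta$. Finally, $(u,\eta)=0$ would force $\lambda=0$ by \eqref{p2}.
\end{proof}

\section{Error Analysis}

We assume that the exact solution satisfies
\begin{equation}\label{reg}
\begin{gathered}
u\in H^1(0,T;H^1(\Om))\cap H^2(0,T;L^2(\Om)),\qquad p\in C([0,T];L^2(\Om)),\\
\eta\in H^2(0,T;V^s)\cap H^3(0,T;L^2(\G)),\qquad \lambda\in H^1(0,T;L^2(\G)).
\end{gathered}
\end{equation}
Let $P_h$ and $R_h$ be the projections onto $V_h^s$ with respect to
$(\cdot,\cdot)_\G$ and $a_s$. Let $J_h$ be the Scott--Zhang operator \cite{SZ},
built from faces in $\G$ for the nodes on $\overline\G$. It is stable in
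$H^1(\Om)$, it satisfies $\|w-J_hw\|_{H^1}\ls h^s\|w\|_{H^{1+s}}$ for
$0\le s\le k$, and it preserves traces on $\G$ that belong to $V_h^s$. Extension
by zero nodal values gives the inverse inequality
\begin{equation}\label{inv}
\|\psi\|_{1/2}\ls h^{-1/2}\|\psi\|_\G\qquad
\text{for every trace $\psi$ on $\G$ of a function in }V_h^f .
\end{equation}

If $\Sigma\ne\emptyset$, put $\Pi=I$. If $\Sigma=\emptyset$, incompressibility
constrains the wall velocity, and we put
\[
\Pi\xi=\xi-(\xi,\nu)_\G\,\xi_0,\qquad \xi_0=|\Om|^{-1}x_de_d\in V_h^s,
\qquad\text{so that }(\xi_0,\nu)_\G=1 .
\]
In both cases $\Pi$ is a projection. It is bounded in all the norms on $\G$ used
below, and $\|(I-\Pi)\xi\|_S\ls\|\xi\|_\G$. It fixes the traces of $X_h$ and of
divergence-free fields.

Let $w\in H^1(\Om)^d$ be divergence free with $w|_\G\in V^s$, and let
$q\in L^2(\Om)$. The Stokes projection $S_h(w,q)\in X_h$ is defined by
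\[
S_h(w,q)|_\G=\Pi R_h(w|_\G),\qquad
a_f(S_h(w,q)-w,\varphi)+b(q,\varphi)=0\quad\forall\varphi\in X_h^0 .
\]
For $\xi\in V_h^s$, the Stokes extension $E_h\xi\in X_h$ is defined by
\[
(E_h\xi)|_\G=\Pi\xi,\qquad a_f(E_h\xi,\varphi)=0\quad\forall\varphi\in X_h^0 .
\]
Both exist by Lemma~\ref{approx}. The discrete Dirichlet-to-Neumann operator
$N_h:V_h^s\to V_h^s$ is given by $(N_h\xi,\psi)_\G=a_f(E_h\xi,E_h\psi)$. It is
symmetric and nonnegative. Since $\varphi-E_h(\varphi|_\G)\in X_h^0$ for
$\varphi\in X_h$, we have
\begin{equation}\label{dtn}
a_f(E_h\xi,\varphi)=(N_h\xi,\varphi)_\G\qquad\forall\varphi\in X_h .
\end{equation}

For $\bar f\in L^2(\Om)^d$ and $\xi=\Pi\xi\in V^s$, consider the stationary
problem
\begin{equation}\label{stokes}
-\nabla\cdot\sigma(w,q)=\bar f,\quad\nabla\cdot w=0\ \text{ in }\Om,\qquad
w=\xi\ \text{ on }\G,\qquad\sigma(w,q)\nu=0\ \text{ on }\Sigma,
\end{equation}
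where $q$ has mean zero if $\Sigma=\emptyset$. Part (ii) of the main theorem
uses the following hypothesis, and part (i) does not.
\begin{itemize}
\item[(R)] The solution of \eqref{stokes} satisfies
$\|w\|_{H^{3/2}(\Om)}+\|q\|_{H^{1/2}(\Om)}+\|\sigma(w,q)\nu\|_\G
\ls\|\bar f\|+\|\xi\|_S$.
\end{itemize}
Here the traction is understood through Green's formula
$a_f(w,\varphi)-b(q,\varphi)=(\bar f,\varphi)+(\sigma(w,q)\nu,\varphi)_\G$ for
$\varphi\in H^1(\Om)^d$.

We measure the error in the energy and dissipation norms,
\[
e_E=\max_{0\le n\le N}
\en{(u(t^n)-u_h^n,\ \eta(t^n)-\eta_h^n,\ \lambda(t^n)-\lambda_h^n)},
\qquad e_D=\|u-u_h\|_{\ell^2(H^1)} .
\]
The traction carries the weight $\tau$, as in the energy used in \cite{BM}. The
estimates involve the quantities
\begin{align*}
\cA&=\|\partial_{tt}u\|_{L^2(0,T;L^2(\Om))}+\|\partial_{tt}\eta\|_{L^2(0,T;S)}
+\|\partial_{tt}v\|_{L^2(0,T;L^2(\G))}+\|\lambda\|_{H^1(0,T;L^2(\G))},\\
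\cI_h&=\|u-J_hu\|_{H^1(0,T;H^1(\Om))}+\|p-\pi_hp\|_{\ell^2(L^2)}
+\|\eta-R_h\eta\|_{H^2(0,T;S)}+\en{(u^0-u_h^0,\eta^0-\eta_h^0,\lambda_h^0)} .
\end{align*}

\begin{theorem}\label{main}
Let $|\beta|\le1$ and assume \eqref{reg}. For all $\tau$ and $h$, the solution
of \eqref{s1}--\eqref{s3} satisfies the following estimates.
\begin{itemize}
\item[(i)] If $\lambda\in H^1(0,T;H^1(\G))$, then
\[
e_E+e_D\ls\tau\cA+(1-\beta)\,\tau\,\|\lambda\|_{H^1(0,T;H^1(\G))}+\cI_h .
\]
For $\beta=1$ the extra assumption on $\lambda$ is not needed.
\item[(ii)] If \textup{(R)} holds, then with no further assumption on $\lambda$
\[
e_E\ls\tau\cA+\cI_h,\qquad e_D\ls\big(\tau+\sqrt{(1-\beta)\tau}\,\big)\cA+\cI_h .
\]
\end{itemize}
Moreover, $\cI_h=O(h^k)$ if $u\in H^1(0,T;H^{k+1}(\Om))$,
$p\in C([0,T];H^k(\Om))$, $\eta\in H^2(0,T;H^{k+1}(\G))$ and
$(u_h^0,\eta_h^0,\lambda_h^0)=(S_h(u^0,0),R_h\eta^0,0)$.
\end{theorem}

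The proof compares the numerical solution with a sequence
$(U^n,\Theta^n,\Lambda^n)\in X_h\times V_h^s\times V_h^s$ that nearly solves the
\emph{monolithic} scheme. The residuals of such a sequence are
\begin{equation}\label{res}
\begin{gathered}
f^n(\varphi)=\rho_f(d_tU^n,\varphi)+a_f(U^n,\varphi)-(\Lambda^n,\varphi)_\G
-F^n(\varphi),\qquad\varphi\in X_h,\\
j^n=m\,d_tU^n|_\G+L_h\Theta^n+\Lambda^n,\qquad r^n=d_t\Theta^n-U^n|_\G .
\end{gathered}
\end{equation}
Their total size, including the initial error, is
\[
\cR=\|f\|_{\ell^2(X_h')}+\|j\|_{\ell^2(L^2(\G))}+\|r\|_{\ell^2(S)}
+\en{(u_h^0-U^0,\eta_h^0-\Theta^0,\lambda_h^0-\Lambda^0)} .
\]
On $V_h^s$ we introduce the norm
\[
\|\zeta\|_*=\|\zeta\|_\G+\|E_h\zeta\|+\|L_h^{-1}N_h\zeta\|_S .
\]
For any norm $X$ we write $[\Lambda]_X=\|\Lambda^0\|_X+\|d_t\Lambda\|_{\ell^2(X)}$,
so that $\max_n\|\Lambda^n\|_X\ls[\Lambda]_X$. We also use the standard bounds
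\begin{equation}\label{taylor}
\|d_t\varphi\|_{\ell^2(X)}\le\|\partial_t\varphi\|_{L^2(0,T;X)},\qquad
\|d_t\varphi-\partial_t\varphi\|_{\ell^2(X)}
\le\tau\|\partial_{tt}\varphi\|_{L^2(0,T;X)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
We use Lemmas~\ref{corr}--\ref{l2proj}, which are proved below. Take
\[
U=S_h(u,0),\qquad\Theta=R_h\eta,\qquad\Lambda=P_h\lambda,
\]
evaluated at the times $t^n$. These projections commute with $\partial_t$, and
$v-U|_\G=\Pi(v-R_hv)$. Lemma~\ref{approx} therefore gives
\begin{equation}\label{uU}
\|u-U\|_{H^1(0,T;H^1(\Om))}+\|v-U|_\G\|_{H^1(0,T;S)}\ls\cI_h .
\end{equation}
By \eqref{wf} and \eqref{ws}, the residuals \eqref{res} are
\begin{gather*}
f(\varphi)=\rho_f(d_tU-\partial_tu,\varphi)+a_f(U-u,\varphi)+b(p-\pi_hp,\varphi),\\
j=mP_h(d_tU|_\G-\partial_tv),\qquad
r=R_h(d_t\eta-\partial_t\eta)+(I-\Pi)(R_hv-v).
\end{gather*}
We write $d_tU-\partial_tu=d_t(U-u)+(d_tu-\partial_tu)$, and likewise on $\G$.
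Then \eqref{taylor} and \eqref{uU} give $\cR\ls\tau\cA+\cI_h$. Also
$[\Lambda]_{L^2(\G)}\ls\cA$.

Let $Y^n=(I+\kappa\tau N_h)^{-1}\Lambda^n$, with $\kappa$ as in \eqref{kappa}.
Lemma~\ref{corr}, \eqref{uU} and the triangle inequality yield
\begin{equation}\label{key}
e_E+\|u_h-u+\kappa\tau E_hY\|_{\ell^2(H^1)}\ls\tau\cA+\cI_h+\kappa\tau[Y]_* .
\end{equation}
If $\beta=1$, then $\kappa=0$ and we are done. In case (i),
Lemmas~\ref{resolvent}(a) and \ref{l2proj} give
\[
[Y]_*+\|E_hY\|_{\ell^2(H^1)}\ls[\Lambda]_{H^{1/2}(\G)}
\ls\|\lambda\|_{H^1(0,T;H^1(\G))}.
\]
In case (ii), Lemma~\ref{resolvent}(b) gives $[Y]_*\ls\cA$ and
$\kappa\tau\|E_hY\|_{\ell^2(H^1)}\ls(\kappa\tau+\sqrt{\kappa\tau})\cA$.
Inserting these bounds in \eqref{key} proves (i) and (ii). The last assertion
follows from the approximation properties of $J_h$, $\pi_h$, $R_h$ and $S_h$.
\end{proof}

\begin{lemma}[The splitting corrector]\label{corr}
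Let $|\beta|\le1$, let $(U^n,\Theta^n,\Lambda^n)$ be any sequence in
$X_h\times V_h^s\times V_h^s$, and put
$Y^n=(I+\kappa\tau N_h)^{-1}\Lambda^n$. Then
\[
\max_n\en{(u_h^n-U^n,\eta_h^n-\Theta^n,\lambda_h^n-\Lambda^n)}
+\|u_h-U+\kappa\tau E_hY\|_{\ell^2(H^1)}
\ls\cR+\tau[\Lambda]_{L^2(\G)}+\kappa\tau[Y]_* .
\]
\end{lemma}

\begin{proof}
Define the corrected sequence $\hat Z^n=(\hat U^n,\hat\Theta^n,Y^n)$ by
\[
\hat U^n=U^n-\kappa\tau E_hY^n,\qquad
\hat\Theta^n=\Theta^n+\kappa\tau L_h^{-1}N_hY^n .
\]
We insert it in the left-hand sides of \eqref{p1}--\eqref{p3} and use
$\Lambda^n=Y^n+\kappa\tau N_hY^n$. In the fluid equation, the viscous force of
the corrector cancels against $\Lambda^n-Y^n$ by \eqref{dtn}:
\[
\rho_f(d_t\hat U^n,\varphi)+a_f(\hat U^n,\varphi)-(Y^n,\varphi)_\G
=F^n(\varphi)+f^n(\varphi)-\kappa\tau\rho_f(E_hd_tY^n,\varphi).
\]
In the wall equation, the elastic force of the corrector cancels against
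$Y^n-\Lambda^n$:
\[
m\,d_t\hat U^n|_\G+L_h\hat\Theta^n+Y^n=j^n-m\kappa\tau\,\Pi d_tY^n .
\]
In the kinematic condition, the trace $\kappa\tau\Pi Y^n$ cancels the first term
of \eqref{kappa}, up to a multiple of $\xi_0$:
\[
d_t\hat\Theta^n-\hat U^n|_\G-\frac\tau m(Y^n-\beta Y^{n-1})
=\Big[r^n+\kappa\tau L_h^{-1}N_hd_tY^n-\kappa\tau(I-\Pi)Y^n\Big]
+\frac\tau m\Big[-\beta\tau\,d_tY^n\Big].
\]
Hence $\hat Z^n-(u_h^n,\eta_h^n,\lambda_h^n)$ solves \eqref{p1}--\eqref{p3} with
these right-hand sides, without $F^n$. The two brackets play the roles of $r^n$
and $g^n$.

Consider the norms of Theorem~\ref{stab}. Every term with the factor
$\kappa\tau$ is $\ls\kappa\tau[Y]_*$. The resolvent is a contraction in
$L^2(\G)$, so $\|\beta\tau\,d_tY\|_{\ell^2(L^2(\G))}\le\tau[\Lambda]_{L^2(\G)}$.
For the same reason, for $0\le n\le N$,
\[
\en{\hat Z^n-(U^n,\Theta^n,\Lambda^n)}
\ls\kappa\tau[Y]_*+\tau[\Lambda]_{L^2(\G)} .
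\]
The assertion follows from Theorem~\ref{stab} and the triangle inequality.
\end{proof}

\begin{lemma}[Projection and extension]\label{approx}
The operators $S_h$ and $E_h$ are well defined, and
\begin{gather*}
\|w-S_h(w,q)\|_{H^1}\ls\|w-J_hw\|_{H^1}+\|q-\pi_hq\|
+\|w|_\G-\Pi R_h(w|_\G)\|_{1/2},\\
\|E_h\xi\|_{H^1}\ls\|\xi\|_{1/2}\ls h^{-1/2}\|\xi\|_\G .
\end{gather*}
\end{lemma}

\begin{proof}
Let $w$ be divergence free and $\psi=\Pi\psi\in V_h^s$. Choose
$z\in H^1(\Om)^d$ with trace $\psi-w|_\G$ on $\G$ and
$\|z\|_{H^1}=\|\psi-w|_\G\|_{1/2}$. Then $\varphi_0=J_h(w+z)$ has trace $\psi$.
If $\Sigma=\emptyset$, then $b(1,\varphi_0)=(\psi,\nu)_\G=0$. By \eqref{infsup}
there is $\varphi_1\in V_h$, vanishing on $\G$, such that
$\varphi:=\varphi_0+\varphi_1\in X_h$ and
$\|\varphi_1\|_{H^1}\ls\|\nabla\cdot(\varphi_0-w)\|$. Thus
\[
\varphi|_\G=\psi,\qquad
\|w-\varphi\|_{H^1}\ls\|w-J_hw\|_{H^1}+\|\psi-w|_\G\|_{1/2}.
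\]
The form $a_f$ is coercive on $X_h^0$ by \eqref{korn}, and $b(\pi_hq,\cdot)$
vanishes on $X_h$. C\'ea's argument with $\psi=\Pi R_h(w|_\G)$ gives existence
and the estimate for $S_h$. The choice $w=0$, $\psi=\Pi\xi$ gives those for
$E_h$. The last inequality is \eqref{inv}.
\end{proof}

\begin{lemma}[Resolvent estimates]\label{resolvent}
Let $\alpha\ge0$, $\zeta\in V_h^s$ and $Y=(I+\alpha N_h)^{-1}\zeta$. With
constants independent of $\alpha$:
\begin{itemize}
\item[(a)] $\|Y\|_*+\|E_hY\|_{H^1}\ls\|\zeta\|_{1/2}$.
\item[(b)] $\alpha\|E_hY\|_{H^1}\ls(\alpha+\sqrt\alpha)\|\zeta\|_\G$. If
\textup{(R)} holds, then also $\|Y\|_*\ls\|\zeta\|_\G$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the identity
\begin{equation}\label{dual}
\|L_h^{-1}N_hY\|_S=\sup_{\xi\in V_h^s}\frac{(N_h\xi,Y)_\G}{\|\xi\|_S} .
\end{equation}

(a) Let $|\psi|_h^2=\|\psi\|_\G^2+(N_h\psi,\psi)_\G$. The resolvent is a
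contraction in this norm, as one sees by diagonalizing $N_h$. By \eqref{korn}
and Lemma~\ref{approx}, $\|E_h\psi\|_{H^1}\ls|\psi|_h\ls\|\psi\|_{1/2}$.
Moreover $(N_h\xi,Y)_\G\le|\xi|_h|Y|_h\ls\|\xi\|_S|Y|_h$. Together with
\eqref{dual}, this bounds the left-hand side of (a) by
$C|Y|_h\le C|\zeta|_h\ls\|\zeta\|_{1/2}$.

(b) We have $\|Y\|_\G^2+\alpha(N_hY,Y)_\G=(\zeta,Y)_\G\le\|\zeta\|_\G^2$. With
\eqref{korn}, this proves the first bound.

Now assume (R). Let $(w,q)$ solve \eqref{stokes} with $\xi=\Pi\xi\in V_h^s$, and
put $w_h=S_h(w,q)$. Then $w_h|_\G=\xi$, and Lemma~\ref{approx} gives
\[
\|w-w_h\|_{H^1}+\|q-\pi_hq\|\ls h^{1/2}(\|\bar f\|+\|\xi\|_S).
\]
By Green's formula,
\[
a_f(w_h,E_hY)-(\bar f,E_hY)
=a_f(w_h-w,E_hY)+b(q-\pi_hq,E_hY)+(\sigma(w,q)\nu,\Pi Y)_\G .
\]
Since $\|E_hY\|_{H^1}\ls h^{-1/2}\|Y\|_\G$, the modulus of the right-hand side
is $\ls(\|\bar f\|+\|\xi\|_S)\|Y\|_\G$. For $\xi=0$ we have $w_h\in X_h^0$, so
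$a_f(w_h,E_hY)=0$. Taking $\bar f=E_hY$ gives $\|E_hY\|\ls\|Y\|_\G$. For
$\bar f=0$ we have $w_h=E_h\xi$, and we obtain
\begin{equation}\label{rellich}
|(N_h\xi,Y)_\G|\ls\|\xi\|_S\|Y\|_\G .
\end{equation}
This holds for all $\xi\in V_h^s$, because $N_h\Pi=N_h$. By \eqref{dual},
$\|Y\|_*\ls\|Y\|_\G\le\|\zeta\|_\G$.
\end{proof}

The last lemma shows that nothing is lost at the clamped ends.

\begin{lemma}[Projection of the traction]\label{l2proj}
For every $\lambda\in H^1(\G)^d$, not necessarily zero on $\partial\G$, we have
$\|P_h\lambda\|_{1/2}\ls\|\lambda\|_{H^1(\G)}$.
\end{lemma}

\begin{proof}
Let $\lambda_I$ be the Scott--Zhang interpolant of $\lambda$ on the mesh of
$\G$, with no boundary condition. Then
$\|\lambda_I\|_{H^1(\G)}+h^{-1}\|\lambda-\lambda_I\|_\G\ls\|\lambda\|_{H^1(\G)}$.
Let $\lambda_\partial$ be the finite element function that equals $\lambda_I$ at
the nodes on $\partial\G$ and vanishes at all other nodes. By scaling and the
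trace theorem,
\[
\|\lambda_\partial\|_\G\ls h^{1/2}\|\lambda_I\|_{L^2(\partial\G)}
\ls h^{1/2}\|\lambda\|_{H^1(\G)} .
\]
Since $\lambda_I-\lambda_\partial\in V_h^s$, it follows that
$\|\lambda-P_h\lambda\|_\G\ls h^{1/2}\|\lambda\|_{H^1(\G)}$. By \eqref{inv},
\[
\|P_h\lambda\|_{1/2}\ls\|\lambda_I\|_{H^1(\G)}
+h^{-1/2}\|P_h\lambda-\lambda_I\|_\G\ls\|\lambda\|_{H^1(\G)} .\qedhere
\]
\end{proof}

\begin{remark}
On a flat wall and for $k\ge2$, the assumption on $\lambda$ in (i) follows from
the hypotheses of \cite{BM}. For $k=1$ it asks for half a derivative more of
$\nabla u$ on $\G$. Part (ii) is meant for solutions with corner singularities.
The first three terms of $\cA$ are bounded by the energy of the second time
derivative of the solution. If $p_{in/out}$ is smooth, then (R), applied to $u$
and $\partial_tu$, bounds the fourth. (If $\Sigma=\emptyset$, the mean pressure
is recovered from \eqref{ws} with $\xi=\xi_0$.)

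Estimates of type (R) are known for the Dirichlet problem in Lipschitz domains
\cite{FKV,BS}, and for the mixed problem in a class of Lipschitz domains
\cite{BMMW}. At a right-angled corner between $\G$ and $\Sigma$ in the plane,
the leading singular exponent is the root $a\approx0.59$ of $a=\cos(\pi a/2)$
\cite{OS}. This is above the threshold $1/2$ that (R) requires.
\end{remark}

\section{Optimal $L^2$ estimates and sharpness}

\subsection{The $L^2$ error}

In this subsection $\Om$ is the periodic channel and $\G$ consists of one or
both of its walls. We assume, as in \cite{LSXY}, that $\mathcal L_s^{-1}$ maps
$L^2(\G)^d$ boundedly into $H^2(\G)^d$. Interpolation and the Aubin--Nitsche
argument then show that $\mathcal L_s^{-1}:H^{-1/2}(\G)^d\to H^{3/2}(\G)^d$ is
bounded, and that
\begin{equation}\label{ritz}
\|\xi-R_h\xi\|_\G\ls h^{k+1}\|\xi\|_{H^{k+1}(\G)},\qquad
\|\xi-R_h\xi\|_{1/2}\ls h\|\xi\|_{H^{3/2}(\G)} .
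\end{equation}
In this smooth geometry, \eqref{stokes} has the classical regularity
\begin{equation}\label{H2}
\|w\|_{H^2(\Om)}+\|q\|_{H^1(\Om)}\ls\|\bar f\|+\|\xi\|_{H^{3/2}(\G)} .
\end{equation}
Hypothesis (R) follows by interpolating between \eqref{H2} and the energy
estimate.

The non-stationary projection of \cite{LSXY} can be replaced by a single static
correction of $R_h\eta$. At each time $t$ define
\[
e=S_h(u,p)-u,\qquad \ell(\varphi)=a_f(e,\varphi)+b(p-\pi_hp,\varphi)
\quad(\varphi\in X_h).
\]
Let $\omega\in V_h^s$ be given by $(\omega,\psi)_\G=\ell(E_h\psi)$ for
$\psi\in V_h^s$, and put $\chi=L_h^{-1}\omega$. Since $\ell$ vanishes on
$X_h^0$, we have $\ell(\varphi)=(\omega,\varphi)_\G$ for all $\varphi\in X_h$.

\begin{theorem}\label{L2}
Let $|\beta|\le1$ and $k\ge1$, and assume that
\[
\mathcal K=\|u\|_{H^2(0,T;H^{k+1}(\Om))}+\|p\|_{H^2(0,T;H^k(\Om))}
+\|\eta\|_{H^3(0,T;H^{k+1}(\G))}<\infty .
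\]
Take $u_h^0=S_h(u^0,p(0))$, $\eta_h^0=R_h\eta^0-\chi(0)$ and $\lambda_h^0=0$.
Then, for all $\tau$ and $h$,
\[
\max_n\Big(\|u(t^n)-u_h^n\|+\|v(t^n)-v_h^n\|_\G+\|\eta(t^n)-\eta_h^n\|_\G\Big)
\ls(\tau+h^{k+1})\,\mathcal K .
\]
\end{theorem}

A prepared initial displacement is also used in \cite{LSXY}. If the fluid starts
from rest with constant pressure, then $\chi(0)=0$.

\begin{proof}
Fix $t$ and let
$K=\|u\|_{H^{k+1}(\Om)}+\|p\|_{H^k(\Om)}+\|v\|_{H^{k+1}(\G)}$. By
Lemma~\ref{approx} and \eqref{ritz},
\begin{equation}\label{e1}
\|e\|_{H^1}\ls h^kK,\qquad\|e\|_\G\ls h^{k+1}K,\qquad
\|\chi\|_S\ls\|\omega\|_\G\ls h^{k-1/2}K .
\end{equation}
Let $(w,q)$ solve \eqref{stokes} with $\xi\in H^{3/2}(\G)^d$, and put
$w_h=S_h(w,q)$. Lemma~\ref{approx}, \eqref{ritz} and \eqref{H2} give
\[
\|w-w_h\|_{H^1}+\|q-\pi_hq\|\ls h(\|\bar f\|+\|\xi\|_{H^{3/2}(\G)}).
\]
We have $\nabla\cdot w=0$ and $b(\pi_hq,e)=0$, so Green's formula yields
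\[
\ell(w_h)-(\bar f,e)=a_f(e,w_h-w)+b(p-\pi_hp,w_h-w)+b(q-\pi_hq,e)
+(\sigma(w,q)\nu,e)_\G .
\]
The modulus of the right-hand side is
$\ls h^{k+1}K(\|\bar f\|+\|\xi\|_{H^{3/2}(\G)})$.

First take $\xi=0$ and $\bar f=e$. Then $\ell(w_h)=0$, and we obtain a bound on
$\|e\|$. Next take $\bar f=0$ and $\xi=\Pi\psi$ with $\psi\in H^{3/2}(\G)^d$.
Then $w_h|_\G=\Pi R_h\psi$, and so
\[
\ell(w_h)=\ell(E_hR_h\psi)=a_s(\chi,R_h\psi)=a_s(\chi,\psi).
\]
Letting $\psi$ range over $\mathcal L_s^{-1}H^{-1/2}(\G)^d$ bounds
$\|\chi\|_{1/2}$. Thus
\begin{equation}\label{e2}
\|e\|+\|\chi\|_{1/2}\ls h^{k+1}K .
\end{equation}
All these quantities depend linearly on $(u,p)$. Hence \eqref{e1} and \eqref{e2}
also hold for their first two time derivatives.

We now apply Lemma~\ref{corr} to
\[
\Theta=R_h\eta-\chi,\qquad U=S_h(u,p)-E_h\partial_t\chi,\qquad
\Lambda=P_h\lambda+\omega .
\]
Note that $U|_\G=\Pi\partial_t\Theta$. By \eqref{ritz}, \eqref{e1}, \eqref{e2}
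and Lemma~\ref{approx},
\begin{multline}\label{e3}
\|u-U\|_{H^1(0,T;L^2(\Om))}+\|v-U|_\G\|_{H^1(0,T;L^2(\G))}
+\|\eta-\Theta\|_{H^2(0,T;L^2(\G))}\\
+\|E_h\partial_t\chi\|_{H^1(0,T;H^1(\Om))}\ls h^{k+1}\mathcal K .
\end{multline}
Furthermore,
$\|\partial_{tt}\Theta\|_{L^2(0,T;S)}+[\Lambda]_{L^2(\G)}\ls\mathcal K$.
Because $\ell=(\omega,\cdot)_\G$ on $X_h$ and $L_h\chi=\omega$, the residuals
\eqref{res} are
\begin{gather*}
f(\varphi)=\rho_f(d_tU-\partial_tu,\varphi)-a_f(E_h\partial_t\chi,\varphi),
\qquad j=mP_h(d_tU|_\G-\partial_tv),\\
r=(d_t\Theta-\partial_t\Theta)+(I-\Pi)(\partial_t\Theta-v).
\end{gather*}
The initial differences are $u_h^0-U^0=E_h\partial_t\chi(0)$,
$\eta_h^0-\Theta^0=0$ and $\lambda_h^0-\Lambda^0=-\Lambda^0$. So \eqref{taylor}
and \eqref{e3} give $\cR\ls(\tau+h^{k+1})\mathcal K$. By
Lemma~\ref{resolvent}(b), $[Y]_*\ls[\Lambda]_{L^2(\G)}\ls\mathcal K$. The
theorem follows from Lemma~\ref{corr} and \eqref{e3}.
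\end{proof}

\subsection{Sharpness}

We return to general $\Om$. The next result shows that the term $(1-\beta)\tau$
in Theorem~\ref{main}(i) cannot be removed. It also shows that first order in
the dissipation norm requires some spatial regularity of the traction.

\begin{proposition}\label{sharp}
Let $-1\le\beta<1$.
\begin{itemize}
\item[(a)] Consider the stationary solution $u=0$, $p=p_{in/out}=1$,
$\eta=\mathcal L_s^{-1}\nu$. For all $h$, $\tau$ and all discrete initial data,
$e_E\gtrsim(1-\beta)\,\tau\,\|\eta\|_S$.
\item[(b)] Assume \eqref{reg} and \textup{(R)}. If $\cI_h+e_D=O(\tau)$ along a
sequence $(h,\tau)\to(0,0)$, then $\lambda\in L^2(0,T;H^{1/2}(\G))$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Summing \eqref{p3} over $n$ gives
\[
\kappa\tau\cdot\tau\sum_{n=1}^N\lambda_h^n
=\eta_h^N-\eta_h^0-\tau\sum_{n=1}^Nv_h^n
-\frac{\beta\tau^2}m(\lambda_h^N-\lambda_h^0).
\]
The exact solution is stationary, so the right-hand side is $\ls e_E$ in
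$L^2(\G)$. Summing \eqref{p2} and testing with $R_h\eta$ gives
\[
\Big|\tau\sum_{n=1}^N(\lambda_h^n,R_h\eta)_\G+T\|R_h\eta\|_S^2\Big|
\ls e_E\|R_h\eta\|_S .
\]
Combining the two relations, we find $\kappa\tau\|R_h\eta\|_S\ls e_E$. Since
also $\|\eta-R_h\eta\|_S\le e_E$, the claim follows.

(b) By \eqref{key} and Lemma~\ref{resolvent}(b), $E_hY$ is bounded in
$\ell^2(H^1)$. Regard $Y$ and $\Lambda=P_h\lambda$ as piecewise constant
functions of time. Then $\Pi Y$ is bounded in $L^2(0,T;H^{1/2}(\G))$. In
$L^2(0,T;L^2(\G))$, the function $Y$ is bounded and $\Lambda\to\lambda$. For
$\xi\in V^s$, inequality \eqref{rellich} gives
\[
|(\Lambda^n-Y^n,R_h\xi)_\G|=\kappa\tau|(N_hR_h\xi,Y^n)_\G|\ls\tau\cA\|\xi\|_S .
\]
Since $R_h\xi\to\xi$ and $V^s$ is dense in $L^2(\G)^d$, it follows that $Y$
converges weakly to $\lambda$ in $L^2(0,T;L^2(\G))$. Therefore $\Pi\lambda$, and
with it $\lambda$, belongs to $L^2(0,T;H^{1/2}(\G))$.
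\end{proof}

\begin{remark}
The experiments in \cite{BM} show reduced rates for $\beta<1$. We offer a
heuristic explanation, which is not used above. In that benchmark
$\lambda\approx-C_0\eta$ for long waves, with $C_0=4\cdot10^5$ and $m=0.11$. The
term $\kappa\tau\lambda$ then acts as a damping whose cumulative size is
$\kappa\tau C_0T$. For $\beta=0$, $T=10^{-2}$ and the time steps tested there,
this number lies between about $1$ and $18$. Those steps appear to be too large
for the asymptotic rate to be visible.
\end{remark}

\section{Conclusions}

The kinematically coupled $\beta$-scheme is stable without a time step condition
exactly when $|\beta|\le1$. Throughout this range it is first-order accurate in
time and optimally accurate in space. The choice $\beta=1$ removes the term
$(1-\beta)\tau$ from the error, but it is not needed for first order. Only the
dissipation norm can lose accuracy when the traction is rough.

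Our results concern the linear problem with a thin wall and the variational
traction \eqref{s3}. We have not treated the variant in which the wall is loaded
with the elementwise stress and $\beta\neq0$. The $L^2$ estimate of order
$h^{k+1}$ is proved only in the periodic channel, where the dual problem has
full regularity.

\end{document}
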